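\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\epsilon}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Periodic orbits and the spectrum of the quantum baker's map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}:
{\small We compare the zeros of the Gutzwiller-Voros zeta function of the baker's map with the spectrum of its Balazs-Voros quantization in dimension $N$. The inverse zeros are the eigenvalues of a nonunitary transfer operator $\cL$, and computations going back to 1994 indicate that about $N$ of them approximate the quantum eigenvalues. We prove this for baker's maps with any number of equal strips. The $N$ largest eigenvalues of $\cL$ can be paired with the $N$ quantum eigenvalues so that the sum of all $N$ errors is $O(\log^4N)$. On average the periodic orbits thus determine the quantum levels to within the mean level spacing, up to a logarithmic factor, and apart from this factor the estimate is optimal. The proof combines a comparison of the two operators modulo terms of small numerical rank with an exact identity for an indefinite Hermitian form, which controls the resolvent of $\cL$ at one point inside the unit circle. As an application we show that the spectral radius of the stretch-fold-shear operator of dynamo theory tends to $\sqrt2$ for large shear.}

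\section{Introduction}

Since the work of M.~Gutzwiller (see \cite{Gu71}), the periodic orbits of a chaotic system have been expected to determine its quantum spectrum approximately. A.~Voros expressed this expectation through a zeta function which is built from the actions and instabilities of the orbits and whose zeros should lie close to the quantum levels (see \cite{Vo88}). Justifying it is difficult. To separate neighbouring levels one needs times of the order of a power of $1/\hbar$, whereas the stationary phase arguments behind the trace formula are under control for times of order $\log(1/\hbar)$. Transfer operators offer a way past this barrier, because they generate the orbit sums of all lengths exactly. With their help F.~Faure and M.~Tsujii showed, for smooth Anosov maps and contact Anosov flows, that the leading zeros form a band which approaches the unitary circle, respectively axis, and obeys a Weyl law (see \cite{FaTs15}, \cite{FaTs17}).

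A standard test case for periodic orbit quantization is the baker's map, which is discontinuous and is not covered by that theory. N.~Balazs and A.~Voros quantized it by a unitary $N\times N$ matrix $B_N$, where $N=1/(2\pi\hbar)$ (see \cite{BaVo89}, \cite{Sa90}). Its orbit sums were studied in \cite{OzSa91} and \cite{SaVo94}. The discontinuity has serious effects: the traces of the powers of $B_N$ differ from the orbit sums by terms of order $\log N$ even at fixed time. F.-M.~Dittes, E.~Doron and U.~Smilansky found a transfer operator $\cL$ whose traces are the orbit sums. They observed that it has eigenvalues outside the unit circle, so that the sums eventually grow exponentially (see \cite{DDS94}, and also \cite{KaHe96}). Nevertheless the computations show roughly $N$ eigenvalues near the unit circle, in almost one-to-one correspondence with those of $B_N$ (see \cite[\S III]{Ta99} and \cite[\S III]{CVA10}). To our knowledge neither the number of these eigenvalues nor the correspondence has been established. The rigorous semiclassical results on $B_N$ concern logarithmic times and spectral windows much wider than $1/\log N$ (see \cite{DNW06}, \cite{Sh23}).

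In the present paper we prove both observations, for every large admissible $N$ and any number of strips. If $\lambda_1,\ldots,\lambda_N$ are the largest eigenvalues of $\cL$, then the eigenvalues $u_j$ of $B_N$ can be numbered so that
\[
\sum_{j=1}^N|\lambda_j-u_j|\le C\log^4N
\]
(Theorem \ref{main}). The mean level spacing is $2\pi/N$, so the average error exceeds it by at most a logarithmic factor. The right hand side cannot be replaced by $o(1)$ for all the usual quantizations at once. We also show that $|\lambda_1|\le1+C/\log N$. The computations suggest that $|\lambda_1|-1$ is of order $N^{-1/2}$, and this finer statement we do not prove.

A close relative of $\cL$ occurs in magnetohydrodynamics. In the stretch-fold-shear model of B.~Bayly and S.~Childress, the growth of magnetic flux in a perfect conductor is governed by an operator $\cS_\alpha$ depending on a shear parameter $\alpha$ (see \cite{BaCh88}, \cite{ChGi95}, \cite{Gi02}). If the two folds of the field were added with independent phases, the growth factor would be $\sqrt2$, and this is the value expected for large shear. Rigorous bounds on the leading eigenvalue were obtained with computer assistance for $0\le\alpha\le5$ in \cite{PMG22}. We prove that its modulus converges to $\sqrt2$ as $\alpha\to\infty$ (Theorem \ref{dynamo}).

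The proof has two independent parts. In the first, $\cL$ is compared with a triangular operator having $B_N$ as a diagonal block. The difference is not small, but its singular values decay quickly. For a nonnormal operator such a comparison says little about the eigenvalues, as one sees from a cyclic shift, which becomes nilpotent after a change of rank one. The second part excludes this behaviour. We exhibit a Hermitian form whose increment under $\sqrt D\,\cL$, with $D$ the number of strips, is a sum of squares up to boundary terms. From this we deduce a polynomial bound for the resolvent at one point inside the unit circle. A perturbation determinant which is bounded above everywhere and below at that point then locates the eigenvalues.

The sections follow this plan. In Section \ref{TO} we introduce the zeta function, the transfer operator and the quantum map, and we bound the spectral radius. In Section \ref{CM} we use Cauchy matrices to compare a finite section of $\cL$ with a unitary matrix, and in Section \ref{TM} we extend the comparison to the whole operator. Section \ref{HF} contains the identity for the Hermitian form and the resolvent estimate. In Section \ref{ZZ} we combine these results to locate the zeros, and in Section \ref{SFS} we treat the dynamo problem.

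\section{The transfer operator for the baker's map}\label{TO}

Fix an integer $D\ge2$. The baker's map with $D$ strips acts on the unit square by
\[
(x,\xi)\mapsto\big(Dx-\eps,(\xi+\eps)/D\big),\qquad \eps=\lfloor Dx\rfloor .
\]
Its points of period $m$ are labelled by the integers $\nu=\sum_{i=1}^m\eps_iD^{i-1}$ with digits $\eps_i\in\{0,\ldots,D-1\}$. Write $\nu^*=\sum_{i=1}^m\eps_iD^{m-i}$ for the integer with the reversed digits. For $N$ a multiple of $D$, Gutzwiller's orbit sums and the Gutzwiller-Voros zeta function are (see \cite{OzSa91}, \cite{SaVo94} for $D=2$)
\[
\Sigma_m=\frac{D^{m/2}}{D^m-1}\sum_{\nu=0}^{D^m-1}\exp\Big(\frac{2\pi iN\nu\nu^*}{D^m-1}\Big),
\qquad
\zeta_N(z)=\exp\Big(-\sum_{m=1}^\infty\frac{z^m}{m}\Sigma_m\Big).
\]
To define the quantum map choose $a,b\in[0,1)$. Let $F_M$ be the unitary matrix with entries $M^{-1/2}e^{-2\pi i(l+a)(j+b)/M}$, $0\le l,j<M$, and put
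\begin{equation}\label{BV}
B_N=F_N^{-1}\operatorname{diag}(F_{N/D},\ldots,F_{N/D}).
\end{equation}
For $D=2$ the choice $a=b=0$ is that of \cite{BaVo89}, and $a=b=\frac12$ is that of \cite{Sa90}.

The application in Section \ref{SFS} requires nonintegral $N$. We therefore treat two cases together:
\begin{center}
Case 1: $N$ is a multiple of $D$.\qquad Case 2: $D=2$ and $N$ is real.
\end{center}
Throughout, $N$ is sufficiently large in terms of $D$. The letters $C,c$ denote positive constants which depend only on $D$ and may change from line to line. An unmarked norm of a function is that of $L^2=L^2(0,1)$.

For $\eps=0,\ldots,D-1$ set $\psi_\eps(x)=(x+\eps)/D$ and $\varphi_\eps(x)=e^{2\pi iN\eps(x-1)/D}$, and define
\begin{equation}\label{Ldef}
\cL_\eps f=D^{-1/2}\varphi_\eps\cdot(f\circ\psi_\eps),\qquad \cL=\sum_{\eps=0}^{D-1}\cL_\eps .
\end{equation}
For $D=2$ and even $N$ this is the operator of \cite{DDS94}. On $L^2$ the operator $\cL_\eps^*\cL_\eps$ is multiplication by the indicator function of $\psi_\eps([0,1])$. Hence $\|\cL_\eps\|\le1$ and $\|\cL\|\le\sqrt D$. The momentum operator $p=(2\pi iN)^{-1}d/dx$ satisfies
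\begin{equation}\label{comm}
(Dp-\eps)\cL_\eps=\cL_\eps\,p .
\end{equation}
Iterating (\ref{Ldef}) one finds
\begin{equation}\label{iter}
\cL^mf(x)=D^{-m/2}\sum_{\nu=0}^{D^m-1}\gamma_\nu\,e^{2\pi iN\nu^*x/D^m}f\Big(\frac{x+\nu}{D^m}\Big),\qquad|\gamma_\nu|=1 .
\end{equation}
In Case 1 we have $\gamma_\nu=\exp(2\pi iN\sum_{j<i}\eps_i\eps_jD^{j-i-1})$. Including the terms with $j\ge i$ changes the exponent by a multiple of $2\pi i$, so that $\gamma_\nu=\exp(2\pi iN\nu\nu^*/D^m)$.

Let $\cB$ be the Banach space of functions holomorphic in the disc $|x-\frac12|<1$ and continuous on its closure. We use the following standard fact (see \cite{Ru76}, or \cite[\S2]{HiMa02}). If $\varphi\in\cB$ and the affine map $\psi$ sends the closed disc into the open one, then $f\mapsto\varphi\cdot(f\circ\psi)$ is nuclear of order zero on $\cB$. Its trace is $\varphi(x_*)/(1-\psi')$, where $x_*$ is the fixed point of $\psi$. Applying this to (\ref{iter}) with $x_*=\nu/(D^m-1)$ gives $\trace\cL^m=\Sigma_m$ in Case 1. Thus we recover the following result of \cite{DDS94}.

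\begin{Prop}\label{zeta}
In Case 1 one has $\zeta_N(z)=\det(1-z\cL)$. In particular $\zeta_N$ is entire, and its zeros are the inverses of the nonzero eigenvalues of $\cL:\cB\to\cB$. \qed
\end{Prop}

In both cases we denote the eigenvalues of $\cL$ on $\cB$ by $\lambda_1,\lambda_2,\ldots$. They are repeated according to algebraic multiplicity and ordered by decreasing modulus, and the sequence is completed by zeros if it is finite. The bound on $L^2$ gives $|\lambda_1|\le\sqrt D$, which can be improved as follows.

\begin{Prop}\label{radius}
One has $|\lambda_1|\le1+C/\log N$.
\end{Prop}

\begin{proof}
Suppose that $\cL f=\lambda f$ with $0\ne f\in\cB$ and $|\lambda|\ge1$. By (\ref{comm}) we have $\|pf\|\le D^{-1/2}\|pf\|+C\|f\|$, and hence $\|f'\|\le CN\|f\|$.

Choose $m$ with $D^m\le N<D^{m+1}$. The frequencies $\omega_\nu=N\nu^*/D^m$ are then at distance at least $1$ from each other. Therefore the Bessel type inequality $\|\sum y_\nu e^{2\pi i\omega_\nu x}\|^2\le C\sum|y_\nu|^2$ holds for all complex numbers $y_\nu$. Put $f_\nu(x)=f((x+\nu)/D^m)$ and insert $f_\nu(x)=f_\nu(0)+\int_0^xf_\nu'(t)\,dt$ into (\ref{iter}). By Minkowski's inequality in $t$,
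\[
\|\cL^mf\|^2\le CD^{-m}\sum_\nu\big(\|f_\nu\|^2+\|f_\nu'\|^2\big)=C\big(\|f\|^2+D^{-2m}\|f'\|^2\big)\le C\|f\|^2 .
\]
Hence $|\lambda|^m\le C$, and the claim follows.
\end{proof}

\section{Cauchy matrices and the quantum map}\label{CM}

Denote by $s_1(K)\ge s_2(K)\ge\ldots$ the singular values of an operator $K$ between Hilbert spaces. We call an operator depending on $N$ \emph{thin} if
\[
s_j(K)\le N^C\exp(-cj/\log N)\qquad\text{for all }j\ge1 .
\]
Sums of boundedly many thin operators are thin, and so are products of a thin operator with operators of norm at most $N^C$. An operator of bounded rank and of norm at most $N^C$ is thin. Moreover, the inequality $s_{m(j-1)+1}(K_1+\dots+K_m)\le\sum_is_j(K_i)$ shows that a sum of $O(\log N)$ operators satisfying
\begin{equation}\label{geom}
s_j(K)\le N^C(3/4)^j\qquad\text{for all }j\ge1
\end{equation}
is thin.

Put $e_\omega(x)=e^{2\pi i\omega x}$ and $\Gamma=a+\Z$. The functions $e_l$, $l\in\Gamma$, form an orthonormal basis of $L^2$. For real $\omega$ the coefficient of $e_l$ in $e_\omega$ is
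\[
S(\omega-l)=\frac{e^{2\pi i(\omega-a)}-1}{2\pi i(\omega-l)},\qquad\text{where }S(t)=\int_0^1e^{2\pi itx}\,dx .
\]
Up to a bounded factor in each column these coefficients form a Cauchy matrix. The rapid decay of the singular values of such matrices is well known (see for instance \cite{BeTo17}). We need only the following elementary version.

\begin{Lemma}\label{cauchy}
Let $\Omega\subset\mathbb R$ consist of at most $CN$ points at mutual distance at least $1/D$, and let $\Lambda\subset\Gamma$. Consider the matrix $K=(S(\omega-l))_{l\in\Lambda,\,\omega\in\Omega}$.
\begin{enumerate}
\item[\rm(i)] Suppose that, for some $\ell\ge1$, the set $\Omega$ lies in an interval of length at most $\ell$ whose distance from $\Lambda$ is at least $\ell/6$. Then $K$ satisfies (\ref{geom}).
\item[\rm(ii)] Suppose that $\Omega$ lies in an interval of length at most $N$ which is disjoint from $\Lambda$. Then $K$ is thin.
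\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $\omega_0$ be the midpoint of the interval. Then $|\omega-\omega_0|\le\frac34|l-\omega_0|$ and $|l-\omega_0|\ge\frac16$. In the expansion
\[
\frac1{l-\omega}=\sum_{m\ge0}\frac{(\omega-\omega_0)^m}{(l-\omega_0)^{m+1}}
\]
the $m$-th term is a matrix of rank at most one and of norm at most $CN^{1/2}(3/4)^m$. This gives (\ref{geom}).

(ii) Only boundedly many points of $\Omega$ lie within distance $1$ of an endpoint of the interval, and the corresponding columns have norm at most $1$. Group the other points according to the nearer endpoint and the dyadic size of their distance from it. This gives $O(\log N)$ groups, and (i) applies to each.
\end{proof}

Let $I=\Gamma\cap[0,N)$, let $n$ be its cardinality, and let $\cE$ be the span of the $e_k$ with $k\in I$. Thus $|n-N|<1$, and $n=N$ in Case 1. Write $\Pi_\Lambda$ for the orthogonal projection of $L^2$ onto the closed span of the $e_l$, $l\in\Lambda$. The finite section of the transfer operator is $T=\Pi_I\cL|_{\cE}$. Its matrix is determined by
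\begin{equation}\label{planewave}
\cL_\eps e_k=D^{-1/2}c_{k\eps}\,e_{\omega(k,\eps)},\qquad\omega(k,\eps)=\frac{k+\eps N}{D},\qquad c_{k\eps}=e^{2\pi i\eps(k-N)/D}.
\end{equation}

\begin{Prop}\label{unitary}
There is a unitary operator $U$ on $\cE\subset L^2$ such that $T-U$ is thin. In both cases one may take any unitary $U$ with $T=U|T|$. In Case 1 one may also take an operator $U$ with the matrix $F_NB_NF_N^{-1}$.
\end{Prop}

\begin{proof}
Put $M=N/D$ and $I_\eps=\Gamma\cap[\eps M,(\eps+1)M)$. For $k\in I$ the frequency $\omega(k,\eps)$ lies in $[\eps M,(\eps+1)M)$. Hence $(1-\Pi_{I_\eps})\cL_\eps\Pi_I$ is thin by Lemma \ref{cauchy}(ii), and $T$ differs by a thin operator from
\[
T_0=\sum_\eps\Pi_{I_\eps}\cL_\eps|_\cE .
\]
The ranges of the summands are mutually orthogonal. Modulo thin operators, $T^*T$ is therefore equal to $\sum_\eps\Pi_I\cL_\eps^*\cL_\eps|_\cE=1$. If $T=U|T|$, it follows that $T-U=U(T^*T-1)(1+|T|)^{-1}$ is thin.

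Now assume Case 1, and label the rows and columns of $F_NB_NF_N^{-1}$ by $I$. By (\ref{BV}) the entry in row $l\in I_\eps$ and column $k$ is
\[
D^{-1/2}c_{k\eps}\,S_M(\omega(k,\eps)-l),\qquad S_M(t)=\frac1M\sum_{j=0}^{M-1}e^{2\pi i(j+b)t/M}.
\]
The corresponding entry of $T_0$ has $S$ in place of $S_M$. Here $t=\omega(k,\eps)-l$ satisfies $|t|<M$. The function
\[
\gamma(z)=\frac{e^{2\pi ibz}}{e^{2\pi iz}-1}-\frac1{2\pi iz}-\sum_\pm\frac{e^{\pm2\pi ib}}{2\pi i(z\mp1)}
\]
is holomorphic for $|z|<2$, and it is bounded for $|z|\le\frac32$ uniformly in $b$. Summing the geometric series, we get
\[
S_M(t)-S(t)=\sum_\pm e^{\pm2\pi ib}S(t\mp M)+\frac{e^{2\pi it}-1}{M}\,\gamma\Big(\frac tM\Big).
\]
The points $l\pm M$ belong to $\Gamma\setminus I_\eps$, so the first two terms give thin matrices by Lemma \ref{cauchy}(ii). In the last term the factor $e^{2\pi it}-1$ does not depend on $l$. Replacing $\gamma$ by its Taylor polynomial of degree $m$ gives a matrix of rank at most $m+1$, with an error at most $C(2/3)^m$ in each entry. Hence this term is thin as well.
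\end{proof}

\section{A triangular model in Sobolev space}\label{TM}

We next take the frequencies outside $[0,N)$ into account. By (\ref{planewave}) they move towards this interval, which suggests a triangular approximation. To make the very high frequencies contract, we work in the Sobolev space $H^2=H^2(0,1)$.

Put $G=1+(p-\frac12)^2$, so that $Ge_\omega=g(\omega)e_\omega$ with $g(\omega)=1+(\omega/N-\frac12)^2$. Let $\cF$ be the two-dimensional kernel of $G$, and let $\cH_\Gamma$ be the closed span in $H^2$ of the $e_l$, $l\in\Gamma$. The map $G:\cH_\Gamma\to L^2$ is bijective, and its inverse has norm at most $CN^2$. Hence $H^2=\cF\oplus\cH_\Gamma$. We denote by $\cH$ the space $H^2$ with the Hilbert norm
\[
\|f\|_\cH^2=\|f_\cF\|_{H^2}^2+\|Gf\|^2 ,
\]
where $f_\cF$ is the component of $f$ in $\cF$. This norm is equivalent to that of $H^2$ up to factors $CN^2$. In particular $\cL$ has norm at most $N^C$ on $\cH$. On $\cE$ the norms of $\cH$ and $L^2$ are equivalent up to the factor $\frac54$.

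Let $P$ be the orthogonal projection of $\cH$ onto $\cH_\Gamma$. The map $G$ identifies $\cH_\Gamma$ isometrically with $L^2$. Under this identification $P\cL P$ becomes
\begin{equation}\label{conj}
\sum_\eps\cL_\eps\,\mu_\eps,\qquad\text{where }\mu_\eps e_k=\frac{g(\omega(k,\eps))}{g(k)}\,e_k\quad(k\in\Gamma).
\end{equation}
The multipliers are bounded by $C$, so $\|P\cL P\|_\cH\le C$. They tend to $D^{-2}$ as $|k|/N\to\infty$. Put $d(\omega)=\dist(\omega,[0,N])$, and fix $\kappa=\kappa(D)$ such that the multipliers differ from $D^{-2}$ by at most $\frac13D^{-5/2}$ when $d(k)\ge\kappa N$.

Let $q=\frac32$, and let $J=O(\log N)$ be the least integer with $q^J\ge\kappa N$. We divide $\Gamma$ into the sets
\begin{gather*}
\Gamma_{-1}=I,\qquad\Gamma_0=\{k\in\Gamma\setminus I:d(k)\le1\},\qquad\Gamma_{J+1}=\{k\in\Gamma:d(k)>q^J\},\\
\Gamma_j=\{k\in\Gamma:q^{j-1}<d(k)\le q^j\}\quad(1\le j\le J).
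\end{gather*}
Denote by $P_j$ the orthogonal projection of $\cH$ onto the closed span of the $e_k$, $k\in\Gamma_j$, and put $P_{>j}=\sum_{i>j}P_i$. From (\ref{conj}) and the choice of $\kappa$ we obtain
\begin{equation}\label{high}
\|P_{J+1}\cL P_{J+1}\|_\cH\le D^{-2}\sqrt D+\tfrac13D^{-3/2}=\tfrac43D^{-3/2}<D^{-1}.
\end{equation}
With $U$ as in Proposition \ref{unitary} we define the model operator
\begin{equation}\label{Adef}
A=UP_{-1}+\sum_{j=-1}^JP_j\cL P_{>j}+P_{J+1}\cL P_{J+1}.
\end{equation}

\begin{Prop}\label{model}
\begin{enumerate}
\item[\rm(i)] The operator $K=\cL-A$ is thin on $\cH$.
\item[\rm(ii)] The spectrum of $A$ in $|\lambda|\ge1/D$ consists of the eigenvalues of $U$, with the same multiplicities. For all other $\lambda$ in this region,
\[
\|(\lambda-A)^{-1}\|_\cH\le N^C\big(1+\dist(\lambda,\spec U)^{-1}\big).
\]
\item[\rm(iii)] The spectrum of $\cL:\cH\to\cH$ in $|\lambda|>1/D$ consists of the $\lambda_j$ lying in this region, with the same algebraic multiplicities.
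\end{enumerate}
\end{Prop}

\begin{proof}
(i) The operator $\cL-P\cL P$ has rank at most $4$, and
\[
P\cL P-A=(P_{-1}\cL-U)P_{-1}+P_{>-1}\cL P_{-1}+\sum_{j=0}^JP_{>j-1}\cL P_j .
\]
We have $P_{-1}e_\omega=\sum_{l\in I}g(\omega)g(l)^{-1}S(\omega-l)e_l$ and
\[
\Big(\frac{g(\omega)}{g(l)}-1\Big)S(\omega-l)=\frac{(e^{2\pi i(\omega-a)}-1)(\omega+l-N)}{2\pi iN^2g(l)} .
\]
Therefore $P_{-1}\cL|_\cE-T$ has rank at most $2$, and the first term is thin by Proposition \ref{unitary}.

For the other terms we use the description (\ref{conj}). The second term is thin by Lemma \ref{cauchy}(ii). The summand with $j=0$ has rank at most $3$.

Now let $1\le j\le J$. Fix $\eps$, and let $k$ run through the points of $\Gamma_j$ on one side of $[0,N]$. Since $d(\omega(k,\eps))\le d(k)/D$, the frequencies $\omega(k,\eps)$ lie in an interval of length at most $q^j$ on which $d\le q^j/2$. The row indices $l$ satisfy $d(l)>q^{j-1}=\frac23q^j$. Hence Lemma \ref{cauchy}(i) applies with $\ell=q^j$. The sum over $1\le j\le J$ thus consists of at most $2DJ$ operators satisfying (\ref{geom}), and it is thin.

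(ii) We solve $(\lambda-A)f=h$ from the last block upwards. First, $\lambda f_\cF=h_\cF$, and (\ref{high}) determines $P_{J+1}f$ with $\|P_{J+1}f\|_\cH\le C\|h\|_\cH$. For $j=J,\ldots,0$ the equation $\lambda P_jf=P_jh+P_j\cL P_{>j}f$ gives
\[
\|P_{>j-1}f\|_\cH\le C\big(\|h\|_\cH+\|P_{>j}f\|_\cH\big).
\]
Hence $\|P_{>-1}f\|_\cH\le C^{J+2}\|h\|_\cH\le N^C\|h\|_\cH$. In particular the operator induced by $A$ on $\cH/\cE$ has no spectrum in $|\lambda|\ge1/D$. The remaining equation is $(\lambda-U)P_{-1}f=P_{-1}h+P_{-1}\cL P_{>-1}f$. Since $A|_\cE=U$ is unitary in the norm of $L^2$, both assertions follow.

(iii) By (i), (ii) and the analytic Fredholm theorem, the resolvent of $\cL$ on $\cH$ is meromorphic in $|\lambda|>1/D$, with Riesz projections of finite rank. The embedding $\cB\subset\cH$ is continuous and has dense range. The resolvents on the two spaces agree on $\cB$ for large $|\lambda|$, and by continuation they agree in the whole region. Hence so do the Riesz projections. As these have finite rank and $\cB$ is dense, they have the same ranges.
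\end{proof}

\section{An indefinite Hermitian form}\label{HF}

Put $\cM=\sqrt D\,\cL$ and consider on $H^1(0,1)$ the Hermitian form
\[
Q(f)=\re\int_0^1pf\cdot\overline{(1-p)f}\,dx .
\]
It is positive on plane waves with frequency in $(0,N)$ and negative on those with frequency outside $[0,N]$. Given $f$, we write
\[
y_\eps=\varphi_\eps\cdot(f\circ\psi_\eps),\qquad Y_\eps=\sum_{j<\eps}y_j,\qquad v=Y_D=\cM f .
\]
For $\eps=0,\ldots,D-1$ we define
\begin{equation}\label{rdef}
r_\eps=(Dp-\eps)y_\eps-Y_{\eps+1}=(Dp-\eps-1)y_\eps-Y_\eps,\qquad\sigma_\eps=r_\eps+(1-p)v .
\end{equation}
By (\ref{comm}), the first and the last of the functions $\sigma_\eps$ are
\begin{equation}\label{ends}
\sigma_0=(1-p)v-\big((1-p)f\big)\circ\psi_0,\qquad
\sigma_{D-1}=\varphi_{D-1}\cdot\big((pf)\circ\psi_{D-1}\big)-pv .
\end{equation}

\begin{Prop}\label{identity}
For all $f\in H^1(0,1)$ one has
\[
Q(\cM f)-Q(f)=\frac1D\sum_{\eps=0}^{D-1}\|\sigma_\eps\|^2-\frac1{2\pi N}\im\Big(\cM f(0)\overline{f(0)}+\cM f(1)\overline{f(1)}\Big).
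\]
\end{Prop}

\begin{proof}
Since $\sum_\eps(\eps y_\eps+Y_{\eps+1})=Dv$, the mean of the $r_\eps$ is $-(1-p)v$. Consequently
\begin{equation}\label{variance}
\frac1D\sum_\eps|\sigma_\eps|^2=\frac1D\sum_\eps|r_\eps|^2-|(1-p)v|^2 .
\end{equation}
Multiply the first expression for $r_\eps$ in (\ref{rdef}) by the complex conjugate of the second. Using $y_\eps=Y_{\eps+1}-Y_\eps$ we find
\begin{align*}
|r_\eps|^2={}&\re\Big((Dp-\eps)y_\eps\cdot\overline{(Dp-\eps-1)y_\eps}\Big)
-D\re\Big(py_\eps\cdot\overline{(Y_\eps+Y_{\eps+1})}\Big)\\
&+(\eps+1)|Y_{\eps+1}|^2-\eps|Y_\eps|^2 .
\end{align*}
We sum over $\eps$ and divide by $D$. By (\ref{comm}) the integral of the first term becomes $-Q(f)$. The second line telescopes to $|v|^2$.

For the remaining term we use $p(f_1\overline{f_2})=pf_1\cdot\overline{f_2}-f_1\cdot\overline{pf_2}$, which gives
\[
\sum_\eps\re\Big(py_\eps\cdot\overline{(Y_\eps+Y_{\eps+1})}\Big)
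=\re(pv\cdot\overline v)+\sum_\eps\re\,p\big(Y_{\eps+1}\overline{Y_\eps}\big)
=\re(pv\cdot\overline v)+\frac{W'}{2\pi N},
\]
where $W=\sum_{j<\eps}\im(y_\eps\overline{y_j})$. Now $|v|^2-\re(pv\cdot\overline v)-|(1-p)v|^2$ is the integrand of $Q(v)$. Hence (\ref{variance}) yields
\[
\frac1D\sum_\eps\|\sigma_\eps\|^2=Q(v)-Q(f)-\frac{W(1)-W(0)}{2\pi N}.
\]

It remains to evaluate the boundary term. We have $\varphi_0=1$ and $\varphi_\eps(1)=1$ for all $\eps$. In both of our cases the numbers $\varphi_1(0),\ldots,\varphi_{D-1}(0)$ have a common value $\eta$ of modulus one. Put $w=\sum_{\eps=1}^{D-1}f(\eps/D)$, so that $v(0)=f(0)+\eta w$ and $v(1)=w+f(1)$. The terms containing two of the interior values $f(\eps/D)$ are the same in $W(0)$ and $W(1)$. Thus
\[
W(1)-W(0)=\im\big(f(1)\overline w\big)-\im\big(\eta w\overline{f(0)}\big)=-\im\big(v(1)\overline{f(1)}+v(0)\overline{f(0)}\big).
\qedhere
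\]
\end{proof}

If $\cM f$ is close to $-f$, then both the left hand side and the boundary term in Proposition \ref{identity} are small. This forces the $\sigma_\eps$ to be small, and by (\ref{ends}) we are left with two equations that involve only one branch each. They lead to the following estimate.

\begin{Prop}\label{resolvent}
The point $\lambda_*=-D^{-1/2}$ is not in the spectrum of $\cL:\cH\to\cH$, and $\|(\lambda_*-\cL)^{-1}\|_\cH\le N^C$.
\end{Prop}

\begin{proof}
Let $\|f\|_{H^2}=1$, and put $h=f+\cM f$ and $\delta=\|h\|_{H^2}$. By Proposition \ref{model}(iii) and the equivalence of the norms, it suffices to show that $\delta\ge N^{-11}$. We may assume $\delta\le1$.

Differentiating twice, and using that $\cM$ has norm at most $D$ on $L^2$, we get
\[
\|(\cM f)''\|\le D^{-1}\|f''\|+CN\|f'\|+CN^2\|f\|\le\tfrac34\|f''\|+CN^2\|f\| .
\]
In the second step we used $\|f'\|\le s\|f''\|+Cs^{-1}\|f\|$ with $s=c/N$. Since $f=h-\cM f$, it follows that
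\begin{equation}\label{LY}
1\le C\big(\delta+N^2\|f\|\big).
\end{equation}

Insert $\cM f=h-f$ into Proposition \ref{identity}. Both $Q(h-f)-Q(f)$ and the boundary term are $O(\delta)$. Hence $\|\sigma_\eps\|\le C\delta^{1/2}$ for all $\eps$. Now let $(u,\eps,x_*)$ be one of the two triples
\[
\big((1-p)f,\ 0,\ 0\big),\qquad\big(pf,\ D-1,\ 1\big),
\]
and set $w=u+\varphi_\eps\cdot(u\circ\psi_\eps)$. By (\ref{ends}), $w$ equals $(1-p)h-\sigma_0$ for the first triple and $ph+\sigma_{D-1}$ for the second. Thus $\|w\|\le C\delta^{1/2}$. On the other hand $\|u\|_{H^1}\le C$, so that $\|w\|_{H^1}\le CN$. Therefore
\[
\|w\|_\infty\le C\|w\|^{1/2}\|w\|_{H^1}^{1/2}\le CN^{1/2}\delta^{1/4}.
\]

The point $x_*$ is fixed by $\psi_\eps$, and $\varphi_\eps(x_*)=1$. Hence $2u(x_*)=w(x_*)$. We iterate the inequality $|u(x)|\le\|w\|_\infty+|u(\psi_\eps(x))|$ a total of $m$ times, and we use $|u(\psi_\eps^m(x))-u(x_*)|\le D^{-m/2}\|u'\|$. This gives
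\[
\|u\|_\infty\le(m+1)\|w\|_\infty+CD^{-m/2}.
\]
Choose $m=O(\log N)$ with $D^{-m/2}\le N^{-3}$. As $f$ is the sum of the two functions $u$, we obtain from (\ref{LY})
\[
1\le CN^{5/2}\delta^{1/4}\log N+CN^{-1}.
\]
For large $N$ this implies $\delta\ge N^{-11}$.
\end{proof}

\section{The zeros of the zeta function}\label{ZZ}

Let $u_1,\ldots,u_n$ be the eigenvalues of $U$. Since $K$ is of trace class, we can form the perturbation determinant
\[
\Delta(\lambda)=\det\big(1-K(\lambda-A)^{-1}\big),\qquad|\lambda|>1/D .
\]
It is meromorphic and satisfies $\Delta(\infty)=1$. Its order at any point is the algebraic multiplicity of that point for $\cL$ minus the one for $A$ (see \cite[Chap.~IV, \S3]{GoKr69}). We write $\lambda=e^{t+i\theta}$, $\lambda_j=e^{t_j+i\theta_j}$ and $V(t,\theta)=\log|\Delta(\lambda)|$. By Proposition \ref{model} we have, on the cylinder $t>-\log D$,
\begin{equation}\label{poisson}
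(\partial_t^2+\partial_\theta^2)V=2\pi\Big(\sum_j\delta_{(t_j,\theta_j)}-\sum_{j=1}^n\delta_{(0,\arg u_j)}\Big).
\end{equation}
Counting eigenvalues by means of upper bounds for a determinant and lower bounds at isolated points is a familiar method (see for instance \cite{HaSj08}). Here a single point is enough.

\begin{Prop}\label{L1}
For all $t>-\log D$ one has $\int_0^{2\pi}|V(t,\theta)|\,d\theta\le C\log^3N$.
\end{Prop}

\begin{proof}
Suppose that $X$ is an operator with $\|X\|\le R$, where $R\ge N$. Since $K$ is thin,
\begin{equation}\label{detbound}
\log|\det(1+KX)|\le\sum_{j\ge1}\log\big(1+RN^Ce^{-cj/\log N}\big)\le C\log N\,\log^2R .
\end{equation}
Proposition \ref{model}(ii) therefore gives
\begin{equation}\label{upper}
V\le C\log N\Big(\log N+\log^+\frac1{\dist(\lambda,\spec U)}\Big)^2 .
\end{equation}
On any of our circles, the set of points within distance $s$ of $\spec U$ has angular measure at most $CNs$. Hence the positive part of $V$ satisfies the asserted estimate, and it remains to bound the mean of $V$ from below.

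For $t\ge-1/N$, Jensen's formula in the variable $1/\lambda$ gives
\[
\frac1{2\pi}\int_0^{2\pi}V(t,\theta)\,d\theta=\sum_j\max(t_j-t,0)-n\max(-t,0)\ge-2 .
\]

In the annulus $-\log D<t<-1/N$ the function $V$ is subharmonic, and by (\ref{upper}) it is bounded above by a number $V_0=C\log^3N$. Furthermore
\[
\Delta(\lambda_*)^{-1}=\det\big(1+K(\lambda_*-\cL)^{-1}\big).
\]
By Proposition \ref{resolvent} and (\ref{detbound}), the nonnegative superharmonic function $V_0-V$ is thus at most $C\log^3N$ at $\lambda_*$.

Consider the fixed annulus $|t+\frac12\log D|<\frac14\log D$. Its harmonic measure, seen from $\lambda_*$, has a density bounded below on both boundary circles. Hence the mean $\overline V(t)$ of $V_0-V$ over $\theta$ is at most $C\log^3N$ at $t=-\frac14\log D$. But $\overline V$ is nonnegative and concave on the interval $(-\log D,-1/N)$. Such a function is everywhere bounded by a constant times its value at a point whose distance from the endpoints is bounded below. This gives the required lower bound for the mean of $V$.
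\end{proof}

\begin{Prop}\label{matching}
Let $n'$ be the number of $j$ with $|\lambda_j|\ge D^{-3/4}$. Then
\[
|n'-n|\le C\log^3N,\qquad\sum_{j=1}^n\big||\lambda_j|-1\big|\le C\log^3N .
\]
Moreover, the $u_j$ can be numbered so that $\sum_{j=1}^n|\lambda_j-u_j|\le C\log^4N$.
\end{Prop}

\begin{proof}
By (\ref{poisson}) and Proposition \ref{L1}, every smooth function $\Psi$ with compact support in $t>-\log D$ satisfies
\begin{equation}\label{test}
\Big|\sum_j\Psi(t_j,\theta_j)-\sum_{j=1}^n\Psi(0,\arg u_j)\Big|\le C\log^3N\int\sup_\theta\big|(\partial_t^2+\partial_\theta^2)\Psi\big|\,dt .
\end{equation}
Fix a smooth function $0\le\chi(t)\le1$ which equals $1$ on $[-\frac34\log D,\log D]$ and has compact support in $t>-\log D$. Put $\chi_j=\chi(t_j)$, with $\chi_j=0$ and $\theta_j=0$ if $\lambda_j=0$. Since $|\lambda_1|\le\sqrt D$, we have $\chi_j=1$ for $j\le n'$.

Let $\tau(t)=(t^2+N^{-2})^{1/2}$. Then $|\tau'|\le1$, $0\le\tau''\le1/\tau$ and $\int\tau''\,dt=2$. Taking $\Psi=\chi$ and $\Psi=\chi\tau$ in (\ref{test}) we obtain
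\begin{equation}\label{radial}
\Big|\sum_j\chi_j-n\Big|\le C\log^3N,\qquad\sum_{\chi_j>0}\chi_j\tau(t_j)\le C\log^3N .
\end{equation}
For $j>n'$ one has $|t_j|>\frac34\log D$, so the second estimate gives $\sum_{j>n'}\chi_j\le C\log^3N$. The first estimate then shows that $|n'-n|\le C\log^3N$. The bound for $\sum_{j\le n}||\lambda_j|-1|$ follows from this and the second estimate. We also conclude that
\begin{equation}\label{weights}
\sum_{j\le n}(1-\chi_j)+\sum_{j>n}\chi_j\le C\log^3N .
\end{equation}

To compare the arguments, let $\Phi$ be a $2\pi$-periodic function with Lipschitz constant at most $1$ and with $\Phi(0)=0$. Let $\Phi_\tau$ be its convolution with $\tau^{-1}k(\cdot/\tau)$, where $k$ is a fixed smooth probability density of compact support. Then
\[
|\Phi_\tau-\Phi|\le C\tau,\qquad|\partial_\tau\Phi_\tau|\le C,\qquad|\partial_\tau^2\Phi_\tau|+|\partial_\theta^2\Phi_\tau|\le C/\tau .
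\]
For $\Psi(t,\theta)=\chi(t)\Phi_{\tau(t)}(\theta)$ the integrand in (\ref{test}) is at most $C/\tau(t)$ on the support of $\chi$. The integral is therefore at most $C\log N$. Using (\ref{radial}) to replace $\Phi_\tau$ by $\Phi$, and (\ref{weights}) to remove the weights $\chi_j$, we find
\[
\Big|\sum_{j=1}^n\Phi(\theta_j)-\sum_{j=1}^n\Phi(\arg u_j)\Big|\le C\log^4N .
\]
By Kantorovich-Rubinstein duality and Birkhoff's theorem, the supremum of the left hand side over $\Phi$ is the least total arc length of a pairing of the points $e^{i\theta_j}$, $j\le n$, with the points $u_j$. Together with the estimate for the moduli this proves the last assertion.
\end{proof}

In Case 1 we take for $U$ the operator with matrix $F_NB_NF_N^{-1}$. Propositions \ref{zeta}, \ref{radius} and \ref{matching} then yield our main result.

\begin{Thm}\label{main}
For every $D\ge2$ there are constants $C$ and $N_0$ with the following property. Let $N\ge N_0$ be a multiple of $D$, and let $a,b\in[0,1)$. Let $\lambda_1,\lambda_2,\ldots$ be the inverses of the zeros of the Gutzwiller-Voros zeta function $\zeta_N$, counted with multiplicity, ordered by decreasing modulus and completed by zeros if necessary. Then:
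\begin{enumerate}
\item[\rm(i)] The eigenvalues $u_1,\ldots,u_N$ of the quantum baker's map $B_N$ can be numbered so that
\[
\sum_{j=1}^N|\lambda_j-u_j|\le C\log^4N .
\]
\item[\rm(ii)] The number of zeros of $\zeta_N$ in $|z|\le D^{3/4}$ differs from $N$ by at most $C\log^3N$, and $\sum_{j=1}^N\big||\lambda_j|-1\big|\le C\log^3N$.
\item[\rm(iii)] There are no zeros in $|z|<1-C/\log N$. \qed
\end{enumerate}
\end{Thm}

\begin{Rem}
For every $\delta>0$, all but $\delta N$ of the errors in (i) are at most $C\delta^{-1}N^{-1}\log^4N$. A deviation of order $N^{-1/2}$, as reported for the outermost eigenvalue in \cite{DDS94} and \cite{Ta99}, can therefore occur for at most $O(N^{1/2}\log^4N)$ of the $N$ eigenvalues.
\end{Rem}

\begin{Rem}
The bound in (i) cannot be replaced by $o(1)$. The function $\zeta_N$ does not depend on $a$ and $b$. On the other hand, $\det F_M$ depends on them through the factor $\exp(-\pi i[(a+b)(M-1)+2ab])$, so that
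\[
\det B_N^{(a,b)}=e^{\pi i(D-1)(a+b-2ab)}\det B_N^{(0,0)} .
\]
The factor equals $i$ for $a=1/(2D-2)$, $b=0$. For $D=2$ it also equals $i$ for $a=b=\frac12$. Numbers of modulus one satisfy $|\prod u_j-\prod u_j'|\le\sum|u_j-u_j'|$. Hence the sum in (i) is at least $1/\sqrt2$, whatever the numbering, for one of the two quantizations. We do not claim that the powers of $\log N$ are optimal.
\end{Rem}

\section{The stretch-fold-shear dynamo}\label{SFS}

The stretch-fold-shear operator is (see \cite{Gi02}, \cite{PMG22})
\[
\cS_\alpha\phi(y)=e^{i\alpha(y-1)/2}\,\phi\Big(\frac{y-1}2\Big)-e^{i\alpha(1-y)/2}\,\phi\Big(\frac{1-y}2\Big).
\]
We let it act on the functions holomorphic in $|y|<2$ and continuous on the closed disc. Its eigenvalues $\rho_1,\rho_2,\ldots$ are listed in the same way as those of $\cL$.

This operator is the product of two maps. The first sends $\phi$ to the odd part $u$ of $e^{i\alpha y}\phi(y)$, and the second sends an odd function $u$ to $2u((y-1)/2)$. Their product in the opposite order has the same nonzero eigenvalues and multiplicities. It is the restriction to odd functions of
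\[
\cK_\alpha u(y)=e^{i\alpha y}u\Big(\frac{y-1}2\Big)+e^{-i\alpha y}u\Big(\frac{y+1}2\Big).
\]
This is the Ruelle operator of the Kac-Baker spin chain with decay rate $\frac12$ at imaginary temperature. Its splitting into an even and an odd part is used in \cite[\S6]{HiMa02}. Passing from $\alpha$ to $-\alpha$ replaces the eigenvalues in each part by their complex conjugates.

Now put
\[
N=4\alpha/\pi,\qquad y=2x-1,\qquad f(x)=e^{2i\alpha y}u(y).
\]
Direct substitution shows that $\cK_{-\alpha}$ becomes $\sqrt2\,e^{i\alpha}\cL$, where $\cL$ is the operator (\ref{Ldef}) of Case 2. The reflection $y\mapsto-y$ becomes the involution
\[
\mathcal Rf(x)=e^{\pi iN(2x-1)}f(1-x).
\]
Hence the numbers $|\rho_j|/\sqrt2$ are the moduli of the eigenvalues of $\cL$ on the subspace $\mathcal Rf=-f$ of $\cB$.

\begin{Thm}\label{dynamo}
There are absolute constants $C$ and $\alpha_0$ such that the following holds for all $\alpha\ge\alpha_0$. The number of eigenvalues of $\cS_\alpha$ of modulus at least $2^{-1/4}$ differs from $2\alpha/\pi$ by at most $C\log^3\alpha$, and
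\[
\sum_{j\le2\alpha/\pi}\big||\rho_j|-\sqrt2\big|\le C\log^3\alpha .
\]
The spectral radius satisfies
\[
\sqrt2-\frac{C\log^3\alpha}{\alpha}\le|\rho_1|\le\sqrt2+\frac C{\log\alpha},
\]
and in particular it tends to $\sqrt2$ as $\alpha\to\infty$.
\end{Thm}

\begin{proof}
The involution $\mathcal R$ is unitary on $L^2$. It commutes with $\cL$ and with $G$, and it maps $e_k$ to a multiple of $e_{N-k}$. Choose $a\ne0$ congruent to $N/2$ or to $(N+1)/2$ modulo $1$. Then $\Gamma$ contains neither $0$ nor $N$, and $\Gamma$ and all the sets $\Gamma_j$ are invariant under $k\mapsto N-k$. Consequently $\mathcal R$ commutes with $T$ and with all the $P_j$.

We take the polar decomposition of $T$ separately in the two eigenspaces of $\mathcal R$. Then $\mathcal R$ also commutes with $U$, and hence with $A$ and $K$. Restriction to an eigenspace of $\mathcal R$ increases neither singular values nor norms of resolvents. Thus Propositions \ref{model} and \ref{resolvent} remain true on the subspace $\mathcal Rf=-f$.

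The proofs of Propositions \ref{L1} and \ref{matching} use only these two results, together with the bounds $n\le N+1$ and $|\lambda_1|\le\sqrt D$. They therefore apply to the restricted operators. The number $n$ is now replaced by the dimension of the subspace $\mathcal Rf=-f$ of $\cE$, which is $N/2+O(1)=2\alpha/\pi+O(1)$.

After multiplication by $\sqrt2$ we obtain the first two assertions. The second one implies the lower bound for $|\rho_1|$, and the upper bound follows from Proposition \ref{radius}.
\end{proof}

\end{document}
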